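\documentclass[notitlepage,amsmath,amssymb,prd]{revtex4-1}
\usepackage{slashed}
\newcommand{\ep}{\epsilon}
\newcommand{\zb}{\bar z}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\nn}{\nonumber}
\begin{document}

\title{Heavy-Flavor Matching of Fragmentation Functions\\
at Next-to-Next-to-Next-to-Leading Order Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the ${\cal O}(\alpha_s^3)$ conditions that connect the fragmentation functions of light
hadrons across a heavy-quark threshold, one order beyond existing results.
An all-order crossing relation gives each time-like matching kernel as the real part of the
analytically continued space-like operator matrix element, known to three loops, plus the squared
discontinuity of a splitting amplitude.
We show that the second term first arises at three loops, where it affects only three channels,
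and we compute it for all of them.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

Cross sections with an identified hadron factorize into perturbative coefficient functions and
universal fragmentation functions (FFs). Extracting FFs from data taken at different energies
requires three perturbative inputs of matching accuracy: the coefficient functions, the time-like
splitting functions, and the conditions that relate the FFs for $N_f$ and $N_f+1$ flavors at each
heavy-quark threshold.

The first analysis at next-to-next-to-leading order (NNLO) was performed by Anderle, Ringer, and
Stratmann~\cite{ARS} for pions in single-inclusive $e^+e^-$ annihilation (SIA), and further fits
have followed~\cite{fits}. At that time the threshold conditions were known only to
${\cal O}(\alpha_s)$~\cite{CNO}. Since then the three-loop time-like splitting functions have been
completed~\cite{CYZZ}. The SIA coefficient functions~\cite{HXYZ} and the non-singlet time-like
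splitting functions~\cite{GMSY} have reached the next order, N$^3$LO. The threshold conditions are
one order behind. The light-quark kernel was obtained at ${\cal O}(\alpha_s^2)$ in Ref.~\cite{BB},
and the full two-loop set only very recently by Biello, Generet, and Niggetiedt~\cite{BGN}.
Their space-like counterparts, the massive operator matrix elements (OMEs), are known to two
\cite{BMSN,BBKeps} and three loops \cite{BBK3,OME3,VFNS3}.

It is natural to try to transfer the latter by the continuation $x\to1/z$ of Drell, Levy, and
Yan~\cite{DLY}. Early work already found that such a relation acquires an extra term in
general~\cite{old}; see Ref.~\cite{Venkata} for a recent dispersive treatment. In massless QCD the
continuation of bare quantities works at two loops~\cite{SV} and misses terms proportional to
$\pi^2$ at three loops~\cite{MMV}. Chen, Yang, Zhu, and Zhu~\cite{CYZZ}, whose work is the closest
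to ours, traced this failure to the opposite continuation of an amplitude and its conjugate.
They continued some classes of cuts separately and recomputed the rest.
That method cannot be applied to the published massive OMEs, which come from local operators and
are not separated into cuts.

In this work we use unitarity to obtain a crossing relation that needs only the complete OME.
Its extra term is the square of a discontinuity, which at three loops reduces to a one-loop
calculation. We carry out this calculation with full mass dependence. As a result, all
${\cal O}(\alpha_s^3)$ kernels for the transition of a light quark, heavy quark, or gluon into a
light parton are expressed through the OMEs and three new functions.
The study is analytic. We neither tabulate the continued OMEs nor perform a new fit.

Section~\ref{sec:frame} contains the crossing relation and the one-loop discontinuities.
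In Sec.~\ref{sec:res} we give the three-loop kernels and test the calculation against known
results. Section~\ref{sec:concl} summarizes what is still needed for an N$^3$LO analysis.

\section{Time-like matching up to N$^3$LO accuracy\label{sec:frame}}

We fix the notation in Sec.~\ref{sec:def}, derive the crossing relation in Sec.~\ref{sec:cross},
and compute the discontinuities in Sec.~\ref{sec:disc}. We work order by order in perturbation
theory in $4-2\ep$ dimensions, with loop and phase-space integrals defined by continuation in $\ep$.

\subsection{Matching Kernels and Renormalization\label{sec:def}}

Consider $N_f$ massless flavors $q$ and one quark $Q$ of pole mass $m$. The FFs into a light hadron
$h$ obey
\begin{equation}
D_i^{h,(N_f+1)}=\sum_{j=q,\bar q,g}B_{ij}\otimes D_j^{h,(N_f)},\qquad i=q,\bar q,Q,\bar Q,g .
\label{eq:match}
\end{equation}
Here $B_{ij}$ is the renormalized FF of the parton $i$ into an on-shell massless parton
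$j$~\cite{BGN}, just as the OME $A_{ij}$ is the distribution of $i$ in $j$. Each index denotes a
single parton species, so our $A_{Qg}$ is half of that in Ref.~\cite{BMSN}.
The bare functions are~\cite{CS}
\begin{align}
\hat A_{ij}(x)&=\frac{1}{d_j}\sum_X\delta\big(n\!\cdot\!K-(1-x)\,n\!\cdot\!p\big)\,
\omega_i\,|\langle X|O_i|j(p)\rangle|^2 ,\nn\\
\hat B_{ij}(z)&=\frac{z^{1-2\ep}}{d_i}\sum_X\delta\big(n\!\cdot\!K-(1/z-1)\,n\!\cdot\!p\big)\,
\omega_i\,|\langle X,j(p)|O_i^\dagger|0\rangle|^2 .
\label{eq:def}
\end{align}
Spins and colors are summed, $K$ is the momentum of $X$, and $d_{q,Q}=2N_c$ and
$d_g=2(1-\ep)(N_c^2-1)$ count the states. The operator $O_i$ is the projected quark field or
$n_\mu G^{\mu\perp}$, with a future-pointing Wilson line along the light-like vector $n$.
The weight $\omega_i$ is a constant for quarks and $1/|n\cdot P|$ for gluons, where $P$ is the
momentum carried by the operator.

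We expand $\hat A=\sum_k a_0^k\hat A^{(k)}$, and likewise $\hat B$, in the bare coupling defined by
$g_0^2(4\pi)^{\ep-2}=a_0e^{\gamma_E\ep}\mu^{2\ep}$. Mass renormalization and heavy-quark loops on
external legs are included. Graphs without a heavy quark are scaleless, and the $k$-th
coefficient carries a factor $(\mu^2/m^2)^{k\ep}$, which we suppress.

Renormalization has the same form as for the OMEs~\cite{BBK3,BGN},
\begin{equation}
B=Z_{N_f+1}^{-1}\otimes\hat B\otimes Z_{N_f},\qquad
\frac{dZ}{d\ln\mu^2}=-Z\otimes P^T .
\label{eq:ren}
\end{equation}
Here $P^T_{ij}$ is the time-like kernel for $i\to j$, and each $Z$ is a pure-pole series in the
$\overline{\rm MS}$ coupling of its own theory. The two couplings are related by the
$\ep$-dependent decoupling relation. Equation~(\ref{eq:ren}) yields $B^{(3)}$ once $\hat B^{(k)}$
is known through ${\cal O}(\ep^{3-k})$ for $k=1,2,3$. The OMEs are available to this
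depth~\cite{BBKeps,BBK3,OME3}.

\subsection{Crossing Relation\label{sec:cross}}

Keep the momenta $k_a$ in $X$ fixed with $n\cdot K=1$. Give the parton $j$ the outgoing momentum
$\lambda p_0$, where $n\cdot p_0=1$, and set
\begin{equation}
x=1+1/\lambda .
\end{equation}
The space-like region $0<x<1$ is $\lambda<-1$, and the time-like region $x=1/z>1$ is $\lambda>0$.
Up to charge conjugation, both matrix elements in Eq.~(\ref{eq:def}) are given by the same graphs.
We call their sum $\M(x)$, evaluated with the spinor or polarization vector of $p_0$.
We regard it as a vector whose scalar product $\langle\cdot,\cdot\rangle$ is the sum over $X$,
spins, and colors.

Beyond two loops, single cuts can have rapidity divergences at $z<1$ that cancel in this
sum~\cite{BGN}. They can be regulated by taking $n$ slightly time-like, both in the Wilson line and
in the $\delta$ function. The limit $n^2\to0$ is then taken after the sum over $X$, at fixed
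$\ep>0$. The three properties that we now use hold for $n^2\ge0$.

The first is analyticity, which also underlies Ref.~\cite{CYZZ}. The Wilson line is the eikonal
limit of an additional outgoing particle, so each graph is a form-factor graph with all partons
outgoing. Its second Symanzik polynomial is therefore ${\cal F}_0-\lambda{\cal F}_1-i0$.
Here ${\cal F}_0$ is real, and ${\cal F}_1\ge0$ is a combination of $p_0\cdot k_a$ and $p_0\cdot n$
with non-negative coefficients. Propagators outside loops are singular only at real $\lambda$.
Hence $\M$ is analytic for ${\rm Im}\,\lambda>0$, that is, for ${\rm Im}\,x<0$, and both physical
amplitudes are boundary values $\M(x-i0)$.
In the same way, the amplitude $\widetilde\M$ with every $i0$ reversed is analytic for
${\rm Im}\,x>0$.

The second is $PT$ invariance. Reversing the $i0$ conjugates the scalar integrals, while the
spin- and color-summed products of their tensor coefficients are real. For real $x$ this gives
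\begin{equation}
\|\widetilde\M(x+i0)\|=\|\M(x-i0)\| .
\label{eq:PT}
\end{equation}

The third is unitarity, in the form of Watson's theorem~\cite{Watson}. For $0<x<1$ the vectors
$\M$ and $\widetilde\M$ are the components of the same state $O_i|j\rangle$ in the out and in
bases. Thus
\begin{equation}
\M(x-i0)=S\,\widetilde\M(x+i0),\qquad 0<x<1 ,
\label{eq:watson}
\end{equation}
where $S=1+i{\cal T}$ is the scattering matrix of $X$ and the Wilson line. It is unitary and
conserves $n\cdot K$. It does not involve the parton $j$, so it is independent of $x$.

By Eq.~(\ref{eq:watson}), the definition $\M(x)\equiv S\widetilde\M(x)$ for ${\rm Im}\,x>0$
continues $\M$ through the interval $(0,1)$. The function $\langle\M(x^*),\M(x)\rangle$ is then
analytic in both half planes and equals $\|\M\|^2$ on $(0,1)$. It is therefore the analytic
continuation of the space-like sum over cuts.

For $x>1$ write $\M_\pm=\M(x\pm i0)$. The continued function takes the value
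$\langle\M_+,\M_-\rangle$ below the cut, whereas the time-like sum over cuts is $\|\M_-\|^2$.
Unitarity of $S$ and Eq.~(\ref{eq:PT}) give $\|\M_+\|=\|\M_-\|$, and so
\begin{equation}
\|\M_-\|^2-{\rm Re}\,\langle\M_+,\M_-\rangle=\tfrac12\|\Delta\|^2,\qquad
\Delta=\M_--\M_+ .
\label{eq:square}
\end{equation}

It remains to restore the factor $|\lambda|$ for an external quark and the factor $1/|1+\lambda|$
for a gluon operator. Each has the opposite sign to its analytic continuation. We obtain, to all
orders and for $0<z<1$,
\begin{equation}
\hat B_{ij}(z)={\cal C}_{ij}\,{\rm Re}\,\hat A_{ij}(1/z)
+\tfrac12\,\hat B_{ij}(z)\Big|_{\M\to\Delta},\qquad
{\cal C}_{ij}=\eta_{ij}\frac{d_j}{d_i}\,z^{1-2\ep},
\label{eq:cross}
\end{equation}
where $\eta_{ij}=+1$ if exactly one of $i,j$ is a gluon and $\eta_{ij}=-1$ otherwise.

Tree amplitudes have no discontinuity, so $\Delta={\cal O}(g_0^{k+2})$ if $X$ contains $k$ partons.
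The last term in Eq.~(\ref{eq:cross}) is thus $a_0^3R_{ij}+{\cal O}(a_0^4)$, and $R_{ij}$ involves
only one-loop $1\to2$ splittings. There is no such splitting for $Q\to q$. For a light parent quark,
the only heavy loop at this order is the real self-energy of an on-shell gluon. In that case
$\Delta$ is independent of $m$ and its phase-space integral is scaleless. Up to charge conjugation,
only $R_{Qg}$, $R_{gq}$, and $R_{gg}$ can be non-zero.

We still need the distributions at $z=1$ in the diagonal kernels. At large Mellin moment $N$,
$\hat A_{ii}$ and $\hat B_{ii}$ factorize into the squared modulus of a virtual collinear amplitude
and a soft function of Wilson lines along $p$ and $n$. The logarithm of the collinear amplitude is
linear in the rapidity logarithm~\cite{HPS}. Its coefficients are real, because the space-like
amplitude has no cut. Crossing shifts that logarithm by $i\pi$ and leaves the modulus unchanged.

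In the space-like soft function, the two lines along $n$ combine into a finite segment and may
therefore be taken as incoming. All lines are then incoming, and the $p$ and $n$ lines of each
amplitude are space-like separated, so time ordering plays no role. A $PT$ transformation makes
all lines outgoing and gives the time-like soft function, as in Refs.~\cite{soft}. Hence
\begin{equation}
\hat B_{ii}(N)-\hat A_{ii}(N)\to0\qquad(N\to\infty).
\label{eq:end}
\end{equation}
The $\delta(1-z)$ and plus-distribution terms of $\hat B_{ii}$ are those of $\hat A_{ii}$.
At two loops, equality of the endpoint terms was found by direct calculation in Ref.~\cite{BGN}.

\subsection{One-loop Discontinuities\label{sec:disc}}

Let $X$ be one parton of momentum $k$, and measure $k_T$ relative to $p$. We now normalize
$n\cdot P=1$ for $P=p+k$ and write $s=P^2$, $\zb=1-z$, and $r=z/\zb$. We set $\sigma=s-m^2$ for a
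heavy parent and $\sigma=s$ for a gluon. At lowest order,
$\Delta=\M^{(1)}-\widetilde\M^{(1)}-i{\cal T}\M^{(0)}$.

The one-loop graphs have no rapidity divergence, and their Wilson-line factors are invariant
under $n\to\kappa n$. By the argument given above they are analytic for ${\rm Im}\,\kappa>0$.
The time-like amplitude is thus unchanged if the Wilson line is taken as incoming. It follows that
$\M^{(1)}-\widetilde\M^{(1)}$ is the two-particle cut in $s$.
The last term in $\Delta$ is the eikonal scattering of $k$ off the Wilson line,
\begin{equation}
{\cal T}\M^{(0)}=g_0^2\,\frac{C_i+C_k-C_j}{2}\int\frac{d^{2-2\ep}q_T}{(2\pi)^{2-2\ep}}\,
\frac{\M^{(0)}(k_T-q_T)}{q_T^2},
\label{eq:eik}
\end{equation}
where $C_{i,j,k}$ are the Casimirs of the three partons.

If the tree amplitude is ${\cal N}\,T$, with $T$ its spin structure, we define $W$ by
\begin{equation}
\Delta=4\pi i\,a_0\,e^{\gamma_E\ep}c_\ep\,\sigma^{-\ep}\,{\cal N}\,W,\qquad
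c_\ep=\frac{\Gamma(1-\ep)}{\Gamma(1-2\ep)},\qquad W=W^{\rm cut}-W^{\rm eik}.
\end{equation}
We write the tree-level real emission as
$a_0e^{\gamma_E\ep}\Gamma(1-\ep)^{-1}\int d\nu_{ij}\,(T,T)$. The measure $d\nu_{ij}$ and the spin
sum $(\cdot,\cdot)$ are given below, with $m=1$ inside integrals. Equations~(\ref{eq:square}) and
(\ref{eq:cross}) give
\begin{equation}
R_{ij}=8\pi^2n_\ep\int d\nu_{ij}\,\sigma^{-2\ep}\,(W,W),\qquad
n_\ep=\frac{e^{3\gamma_E\ep}\,\Gamma(1-\ep)}{\Gamma^2(1-2\ep)} .
\label{eq:Rgen}
\end{equation}

\subsubsection{The channel $Q\to g$}

We use the abbreviations
\begin{equation}
\rho=\frac{\sigma}{s},\quad y=\frac{m^2}{\sigma},\quad \chi=\frac z\rho,\quad
u=ry=\frac{m^2}{m^2+k_T^2},\quad b=1-u=\frac{1-\chi}{\zb},\quad
\varphi=\frac{\rho^{1-\ep}}{2(1-2\ep)},
\end{equation}
as well as $C_-=C_F-C_A/2$ and $C_\Delta=C_F-C_A$. For a gluon polarization $e$ with $n\cdot e=0$
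there are four spin structures,
\begin{equation}
E_1=(e\!\cdot\!k)\,\bar u(k)\slashed n,\quad
E_2=\bar u(k)\slashed e\slashed p\slashed n,\quad
E_3=m\,\bar u(k)\slashed e\slashed n,\quad
G=E_3-\frac{2m}{\sigma}(e\!\cdot\!k)\,\bar u(k)\slashed p\slashed n .
\end{equation}
The tree has $T=2E_1+E_2$ and ${\cal N}\propto1/\sigma$.

Let $l$ be the momentum of the cut gluon, with $2p\cdot l=\sigma\rho v$ and
$n\cdot l=\xi=\rho v'$. Let $\langle\dots\rangle$ denote the average over its direction in the rest
frame of $P$. Sewing the tree current to the three Compton graphs gives
\begin{equation}
W^{\rm cut}=\varphi\Big[C_-(X_s+X_u)+\frac{C_A}{2}(X_s+X_t)\Big],\qquad
X_a=\sigma\Big\langle\bar u\,\Gamma_a^\mu(\slashed P-\slashed l+m)
\Big[\gamma_\mu\frac{\slashed P+m}{\sigma}-\frac{n_\mu}{\xi}\Big]\slashed n\Big\rangle,
\end{equation}
\begin{equation}
\Gamma_s^\mu=\frac{\slashed e(\slashed P+m)\gamma^\mu}{\sigma},\qquad
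\Gamma_u^\mu=-\frac{\gamma^\mu(\slashed k-\slashed l+m)\slashed e}{\sigma(1-\rho v)},\qquad
\Gamma_t^\mu=\frac{e^\mu\slashed p-(e\!\cdot\!l)\gamma^\mu-p^\mu\slashed e}{p\cdot l}.
\end{equation}

For the $\gamma_\mu$ term we insert $l=\rho vP+(1-2v)p+l_\perp$, with
$l_\perp^2=-\sigma\rho v(1-v)$. The part $(2e\cdot k/\sigma)\,p$ of $e$ drops out of $X_s+X_{u,t}$
by the Ward identity. The remainder is orthogonal to $p$ and $k$ and gives
\begin{align}
(X_s+X_u)^\gamma&=\big[(1-\ep)(2-\rho)-3+2(1+2\ep)y(h-1)\big]E_2
+\big[(1-\ep)\rho+2\ep(h-1)\big]G,\nn\\
(X_s+X_t)^\gamma&=\big[2h_0-1-(1-\ep)\rho-4y\big]E_2+\big[(1-\ep)\rho-2\big]G,
\end{align}
where
\begin{equation}
h=\Big\langle\frac{1}{1-\rho v}\Big\rangle={}_2F_1(1,1-\ep;2-2\ep;\rho),\qquad
h_0=\Big\langle\frac1\xi\Big\rangle=-\frac{1-2\ep}{\ep\rho}.
\end{equation}

For the $n_\mu$ term we may replace $l\to\alpha P+(\xi-\alpha)p/z$, with
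$\alpha=(\xi+\rho v-z)/[2(1-\chi)]$. This gives
\begin{align}
X_s^n&=2(1-h_0)T,\qquad
X_u^n=2\zb(I_u-K_u)T-4E_1-2zK_uE_3,\nn\\
X_t^n&=2(zI_t+\zb K_t)T-4E_1-2h_0E_2+2zK_tE_3 .
\end{align}
Here $I_u=\langle1/[(1-\rho v)\xi]\rangle$ and $I_t=\langle1/(\rho v\xi)\rangle$. The $K_{u,t}$ are
the same averages with an extra factor $\alpha$, so that $2(1-\chi)K_u=\zb I_u+h-h_0$ and
$2(1-\chi)K_t=2h_0-zI_t$. They follow from the standard angular integral~\cite{vN}
\begin{equation}
\Big\langle\frac{v^k}{\xi}\Big\rangle=h_0\,\frac{(1-\ep)_k}{(1-2\ep)_k}\,
{}_2F_1(-k,1;1-\ep;1-\chi).
\end{equation}
Setting $k=-1$ gives $I_t$, and summing over $k\ge0$ with weight $\rho^k$ gives $I_u$. We find
\begin{equation}
K_u=(1-2\ep)\int_0^1\!dt\,\frac{(1-t)^{-2\ep}(1-\rho t)^{\ep-1}}{1-zt},\qquad
K_t=h_0\,\frac{1-\chi\,{}_2F_1(1,1;1-\ep;1-\chi)}{1-\chi}.
\end{equation}

To evaluate Eq.~(\ref{eq:eik}) we use the Dirac equation in the form
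$\bar u\slashed p\slashed n=r\,\bar u(m-\slashed k_T)\slashed n$. It shows that $T+rE_3$ is linear
in $k_T$, while $E_3$ is independent of $k_T$. Since $\sigma=r(k_T^2+m^2)$, one Feynman parameter
suffices:
\begin{equation}
W^{\rm eik}=C_-\gamma_\ep r^\ep\big[(\ell_0-\ell_1)T-r\ell_1E_3\big],\qquad
\ell_k=\int_0^1\!\frac{dt\;t^{k-1-\ep}}{(1-bt)^{1+\ep}},\qquad
\gamma_\ep=\frac{\Gamma(1+\ep)}{c_\ep}.
\label{eq:Weik}
\end{equation}
Integration by parts gives $\ell_0=2b\ell_1-u^{-\ep}/\ep$.

Collecting terms, we obtain to all orders in $\ep$
\begin{align}
W&=w_0T-\frac{\K}{b}(T+rE_3)+w_2E_2+w_3G,\qquad \K=C_-\K_u+\frac{C_A}{2}\K_t,\nn\\
w_0&=2\K-C_-H-\frac{C_A}{2\ep}\rho^{-\ep},\nn\\
w_2&=\varphi\Big\{C_-\big[(1-\ep)(2-\rho)-1+2(1+2\ep)y(h-1)\big]
+\frac{C_A}{2}\big[1-(1-\ep)\rho-4y\big]\Big\},\nn\\
w_3&=\varphi\big\{(1-\ep)\rho\,C_F-C_A+2\ep\,C_-(h-1)\big\}.
\label{eq:W}
\end{align}
The three functions appearing here, and their expansions up to ${\cal O}(\ep^2)$ corrections, are
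\begin{align}
H&\equiv2\varphi h-\frac{\gamma_\ep}{\ep}y^{-\ep}
=-\frac1\ep-\ln\rho-\ep\Big[\frac12\ln^2\!\rho+2\Li_2(1-\rho)\Big],\nn\\
\K_u&\equiv2\varphi(1-\chi)K_u-\gamma_\ep r^\ep b\,\ell_1
=\ln\chi+\ep\Big[\frac{\ln^2\!z-\ln^2\!\rho}{2}-\Li_2(1-\chi)+2\Li_2(\zb)-2\Li_2(1-\rho)\Big],\nn\\
\K_t&\equiv-2\varphi(1-\chi)K_t
=\ln\chi-\ep\Big[\frac{\ln^2\!z-\ln^2\!\rho}{2}+\Li_2(1-\chi)\Big].
\label{eq:exp}
\end{align}

The measure is $d\nu_{Qg}=C_Fz^{-2\ep}u^{\ep-1}(1-u)^{-\ep}du$ on $0<u<1$. There is one
polarization along $k_T$ and there are $1-2\ep$ orthogonal to it. With $w_1=w_0-\K/b$, their sum is
\begin{align}
\Sigma(u)\equiv(W,W)=\frac{\zb}{r}\Big\{&b\big[(2+r)w_1+rw_2-2uw_3\big]^2
+u\big[r(w_0+w_2)+(1-2u)w_3\big]^2\nn\\
&+(1-2\ep)\Big(b\,r^2(w_1+w_2)^2+u\big[r(w_0+w_2)-w_3\big]^2\Big)\Big\}.
\label{eq:Sigma}
\end{align}
The massless limit $\Sigma(0)$ is needed to higher order in $\ep$. It follows from the exact limits
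\begin{equation}
w_1\to\frac{C_\Delta}{\ep}+C_-f_+(z)+\frac{C_A}{2}f_-(z),\qquad
w_2\to-\frac{\ep\,C_\Delta}{2(1-2\ep)},\qquad
f_\pm(z)=\sum_{k\ge0}(\mp\ep)^k\,\Li_{k+1}\Big(\!-\frac{\zb}{z}\Big).
\label{eq:massless}
\end{equation}

\subsubsection{The channels $g\to q$ and $g\to g$}

For the massless loops we use the known one-loop splitting amplitudes~\cite{split}. If such an
amplitude is $a_0e^{\gamma_E\ep}c_\ep\Gamma(1+\ep)\Gamma(1-\ep)(-s)^{-\ep}{\cal N}\,V$, its cut is
$W^{\rm cut}=\ep V/2$. The results of Ref.~\cite{split} then read
\begin{align}
W^{\rm cut}_{gq}&=\Big\{\frac{C_A-2C_F}{2\ep}+\frac{C_A}{2}\big[f_-(z)+f_-(\zb)\big]+b_q\Big\}T,\nn\\
W^{\rm cut}_{gg}&=\frac{C_A}{2}\Big[-\frac1\ep+f_-(z)+f_-(\zb)\Big]T
+\frac{\ep\,[(1-\ep)C_A-2T_FN_f]}{2(1-\ep)(1-2\ep)(3-2\ep)}\,U,
\label{eq:cutml}
\end{align}
where, with $\beta_0=\frac{11}{3}C_A-\frac43T_FN_f$,
\begin{equation}
b_q=\frac{\beta_0-3C_F}{2}+\ep\Big(\frac{38}{9}C_A-4C_F-\frac{10}{9}T_FN_f\Big)+{\cal O}(\ep^2).
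\end{equation}
For $g\to gg$, let $a$, $b$, $c$ be the transverse indices of $p$, $k$, and the parent, and let
$\hat k$ be the unit vector along $k_T$. Up to a common normalization,
$T=-\delta^{ab}\hat k^c+\delta^{ac}\hat k^b/\zb+\delta^{bc}\hat k^a/z$ and
$U=-(\delta^{ab}-2\hat k^a\hat k^b)\hat k^c$. The measures and spin sums are
\begin{align}
d\nu_{gq}&=2T_F(z\zb)^{-\ep}s^{-1-\ep}ds,& (T,T)&=1-\frac{2z\zb}{1-\ep},\nn\\
d\nu_{gg}&=4C_A(z\zb)^{-\ep}s^{-1-\ep}ds,& (T,T)&=\frac{(1-z\zb)^2}{z\zb},\quad
(T,U)=\frac{1-2\ep z\zb}{2(1-\ep)},\quad (U,U)=z\zb .
\end{align}

In both channels Eq.~(\ref{eq:eik}) gives $W^{\rm eik}=-\frac12C_A\,T\,\pi r^\ep/\sin\pi\ep$.
We subtract it using $f_-(\zb)+\pi r^\ep/\sin\pi\ep=1/\ep+f_+(z)$ and add the heavy-quark loop:
\begin{align}
W_{gq}&=(w_q+w_Q)\,T,\qquad w_q=-\frac{C_\Delta}{\ep}+C_A\ln z+b_q+{\cal O}(\ep^2),\nn\\
W_{gg}&=\big[C_A\ln z+{\cal O}(\ep^2)\big]T+\big[T_F\,\Omega+{\cal O}(\ep)\big]U .
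\label{eq:Wg}
\end{align}
The omitted terms do not depend on $s$.

The heavy-quark terms $w_Q$ and $\Omega$ have support on $s>4m^2$, where we set
$\beta^2=1-4m^2/s$. For $g\to q\bar q$ the loop is the vacuum polarization of the parent, so
\begin{equation}
w_Q=-2T_F\,\beta^{1-2\ep}\,\frac{1-\ep+2m^2/s}{(1-2\ep)(3-2\ep)} .
\end{equation}

For $g\to gg$, gauge invariance allows only the structure $U$; see also Ref.~\cite{BC}.
In the rest frame of $P$, let the heavy quark have angle $\theta$ and transverse momentum $q_T$
relative to $p$. Averaged over equal transverse polarizations, the color-ordered
$Q\bar Q\to gg$ amplitude is proportional to
$\bar v\,[m+\ep\slashed q_T/(1-\ep)]\,u/(1-\beta\cos\theta)$. Its trace with the current that
creates the pair is proportional to
\begin{equation}
\frac{\beta\cos\theta}{1-\ep}\Big[\frac{1-\beta^2}{1-\beta\cos\theta}-\ep(1+\beta\cos\theta)\Big].
\end{equation}
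We average over angles, include the phase-space factor $\beta^{1-2\ep}$, and fix the
mass-independent normalization from the $N_f$ term in Eq.~(\ref{eq:cutml}). This gives
\begin{equation}
\Omega=\frac{\beta^{1-2\ep}}{(1-\ep)(1-2\ep)}
\Big\{(1-\beta^2)\Big[{}_2F_1\Big(1,\frac12;\frac32-\ep;\beta^2\Big)-1\Big]
-\frac{\ep\beta^2}{3-2\ep}\Big\}.
\label{eq:Omega}
\end{equation}

\section{Three-loop Results\label{sec:res}}

We integrate the squared discontinuities in Sec.~\ref{sec:kernels} and test them in
Sec.~\ref{sec:checks}.

\subsection{Matching Kernels at ${\cal O}(\alpha_s^3)$\label{sec:kernels}}

Our main result is that, for every parent $i$, every light parton $j$, and $0<z<1$,
\begin{equation}
\hat B^{(k)}_{ij}(z)=\eta_{ij}\frac{d_j}{d_i}\,z^{1-2\ep}\,{\rm Re}\,\hat A^{(k)}_{ij}(1/z)
+\delta_{k3}\,R_{ij}(z),\qquad k=1,2,3 .
\label{eq:main}
\end{equation}
The endpoint terms are fixed by Eq.~(\ref{eq:end}), and $R_{ij}$ vanishes except in the following
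three channels and their charge conjugates.

For $g\to g$, set $\tau=1-\beta^2$. At $\ep=0$ one has $\Omega=\tau({\rm artanh}\,\beta-\beta)$.
The last term in Eq.~(\ref{eq:Omega}) also contributes, because it multiplies an ultraviolet pole.
As $\ep\to0$,
\begin{equation}
\int\frac{ds\;\Omega}{s^{1+3\ep}}\to\frac13-\frac19,\qquad
\int\frac{ds\;\Omega^2}{s^{1+3\ep}}\to\int_0^1\!d\tau\,\tau\,({\rm artanh}\,\beta-\beta)^2
=\frac{2\ln2-1}{15}.
\end{equation}
The square of the massless part is scaleless, so Eq.~(\ref{eq:Rgen}) gives
\begin{equation}
R_{gg}=32\pi^2C_AT_F\Big[\frac29\,C_A\ln z+\frac{2\ln2-1}{15}\,T_F\,z\zb\Big]+{\cal O}(\ep).
\label{eq:Rgg}
\end{equation}

For $g\to q$, the integrals $M_k=\int ds\,s^{-1-3\ep}w_Q^k$ are Euler Beta functions in $\tau$.
With $w_q$ from Eq.~(\ref{eq:Wg}),
\begin{align}
R_{gq}&=16\pi^2T_F\,n_\ep\,(z\zb)^{-\ep}\Big(1-\frac{2z\zb}{1-\ep}\Big)\big(2w_qM_1+M_2\big),
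\label{eq:Rgq}\\
M_1&=-\frac{2T_F}{9}\Big[\frac1\ep-\frac{10}{3}+\frac{112}{9}\ep+{\cal O}(\ep^2)\Big],\qquad
M_2=\frac{4T_F^2}{27}\Big[\frac1\ep+\frac{47}{24}-6\ln2+{\cal O}(\ep)\Big].\nn
\end{align}

For $Q\to g$ we separate the ultraviolet pole at $u=0$,
\begin{align}
R_{Qg}&=8\pi^2C_F\,n_\ep\Big(\frac{\zb}{z^2}\Big)^{2\ep}
\Big[\frac{\Gamma(3\ep)\Gamma(1-\ep)}{\Gamma(1+2\ep)}\,\Sigma(0)+{\cal I}\Big],
\label{eq:RQg}\\
{\cal I}&=\int_0^1\!du\,u^{3\ep}(1-u)^{-\ep}\,\frac{\Sigma(u)-\Sigma(0)}{u}.\nn
\end{align}
At small $u$ the difference $\Sigma(u)-\Sigma(0)$ is of order $u$ times logarithms. At $u=1$ the
function $\K$ vanishes, so $w_1$ is regular. The integrand of ${\cal I}$ may therefore be expanded
in $\ep$. Equations~(\ref{eq:W})--(\ref{eq:Sigma}) give it through ${\cal O}(\ep^0)$ in terms of
logarithms and dilogarithms, and we leave the finite part as this convergent one-dimensional
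integral. The poles are
\begin{align}
{\cal I}&=-\frac{4C_\Delta^2\zb}{z}\Big(\frac1{\ep^2}-\frac2\ep\Big)+\frac{2C_\Delta}{\ep}J
+{\cal O}(\ep^0),\nn\\
J&=C_F\Big[\Big(8-z-\frac4z\Big)\ln z+\frac{\zb(4-z)}{z}\Big]+C_Az\ln z
+C_-\Big[z\ln z-\frac{1-z^2}{z}\ln\zb+\zb\Big].
\end{align}

Inserting Eq.~(\ref{eq:main}) into Eq.~(\ref{eq:ren}) gives the $\overline{\rm MS}$ kernels.
The $R_{ij}$ first appear at this order, so at $\mu=m$ their $\ep^0$ coefficients add directly to
$B^{(3)}_{ij}$. References~\cite{OME3,VFNS3} supply the OMEs for the gluon and for the combinations
$q+\bar q$ and $Q+\bar Q$ that enter SIA. No further Feynman integrals are needed.
Section~\ref{sec:cross} shows that the OMEs have no singularities off the real $x$ axis, so the
real part in Eq.~(\ref{eq:main}) is the same along any path within either half plane.

\subsection{Comparison with Known Results\label{sec:checks}}

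At one loop, $\hat A^{(1)}_{Qg}=2T_Fe^{\gamma_E\ep}\Gamma(\ep)\,p_{qg}$ with
$p_{qg}=x^2+(1-x)^2$. Equations~(\ref{eq:main}) and (\ref{eq:ren}) give
\begin{equation}
B^{(1)}_{Qg}=2C_F\frac{1+\zb^2}{z}\Big[\ln\frac{\mu^2}{m^2}-1-2\ln z\Big],
\end{equation}
which is the result of Ref.~\cite{CNO}.

The discontinuities can be tested directly, because their interference with the tree amplitude
is the imaginary part of the continued two-loop OME. From
$\langle\M_+,\M_-\rangle=\|\M_-\|^2-\langle\Delta,\M_-\rangle$ we have
\begin{equation}
{\cal C}_{ij}\,{\rm Im}\,\hat A^{(2)}_{ij}(1/z-i0)
=\frac{4\pi e^{2\gamma_E\ep}}{\Gamma(1-2\ep)}\int d\nu_{ij}\,\sigma^{-\ep}\,(W,T).
\end{equation}
Let $L_0=\ln x$ and $L_1=\ln(x-1)$. Our expressions for $W$ then predict
\begin{align}
\frac{{\rm Im}\,\hat A^{(2)}_{Qg}}{4\pi T_F}={}&
C_\Delta p_{qg}\Big[\frac1{\ep^2}+\frac{L_1}{\ep}+\frac{L_1^2}{2}-\Li_2(1-x)\Big]
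+\frac{2C_\Delta x(1-x)-C_Fp_{qg}L_0}{\ep}\nn\\
&+C_F\Big[-p_{qg}L_0L_1+(1+2x-3x^2)L_1-(1+6x-3x^2)L_0-\frac{13}{2}x+6x^2\Big]\nn\\
&-\frac{C_A}{2}\Big[(1+4x-5x^2)L_1+x^2L_0-1-4x+4x^2\Big]+{\cal O}(\ep),\nn\\
\frac{{\rm Im}\,\hat A^{(2)}_{gq}}{4\pi T_F}={}&
-\frac23C_F\Big[\frac{1+(1-x)^2}{x}\Big(\frac1\ep-L_1-\frac53\Big)-x\Big]+{\cal O}(\ep),\nn\\
\frac{{\rm Im}\,\hat A^{(2)}_{gg}}{4\pi T_F}={}&
-\frac13C_A\Big[x-\ep\Big(xL_1+\frac83x+2-\frac2x\Big)\Big]+{\cal O}(\ep^2).
\end{align}
These agree term by term with the two-loop OMEs of Refs.~\cite{BMSN,BBKeps}, continued with
$\ln(1-x)\to L_1+i\pi$.

The coefficient $w_2$ can be tested to all orders in $\ep$. Its dispersion integral is the
correction to the magnetic coupling $E_2$ at the pole $\sigma=0$. From Eq.~(\ref{eq:W}),
\begin{equation}
2c_\ep\int_0^\infty\frac{d\sigma\;w_2}{\sigma^{1+\ep}}
=\Gamma(\ep)\,\frac{2\ep(1+2\ep)C_F+(1-2\ep^2)C_A}{1-2\ep},
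\end{equation}
which is the bare one-loop chromomagnetic moment of a heavy quark~\cite{CG}.

At three loops, the poles of Eq.~(\ref{eq:main}) must be those required by Eq.~(\ref{eq:ren}).
We have checked the leading poles of $R_{Qg}$ and $R_{gq}$ in the limit $z\to1$.
The triple pole of $\hat B^{(3)}_{Qg}$ contains $\frac16P^{(0)}_{Qg}(P^{(0)}_{qq}-P^{(0)}_{gg})^2$,
whose leading term is $\frac{16}{3}C_FC_\Delta^2\ln^2\zb$. The continued OME has $\ln^2\zb-\pi^2$
in its place. The mismatch is cancelled by
$R_{Qg}\to\frac{16}{3}\pi^2C_FC_\Delta^2/\ep^3$.

Similarly, the double pole of $\hat B^{(3)}_{gq}$ contains one product in which both factors grow
logarithmically. It is $\frac13\delta P^{(1)}_{gq}(P^{(0)}_{gg}-P^{(0)}_{qq})$, where
$\delta P^{(1)}_{gq}\to-\frac{16}{3}T_F^2\ln\zb$ is the contribution of one flavor to the two-loop
kernel. Its leading term is $\frac{64}{9}T_F^2C_\Delta\ln^2\zb$, and the corresponding mismatch is
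cancelled by $R_{gq}\to\frac{64}{9}\pi^2T_F^2C_\Delta/\ep^2$.

Finally, the $T_F^3$ terms of $\hat B^{(3)}_{gq}$ can be obtained directly, since they come from
a chain of vacuum polarizations $\Pi(s)$. The time-like integrand contains
$2\,{\rm Re}\,\Pi^2+|\Pi|^2$, while the continued OME gives $3\,{\rm Re}\,\Pi^2$. Their difference is
$2({\rm Im}\,\Pi)^2$, in agreement with Eq.~(\ref{eq:Rgq}) to all orders in $\ep$.

\section{Conclusions and Outlook\label{sec:concl}}

We have extended the heavy-flavor matching of light-hadron fragmentation functions from two to
three loops. The kernels are given by Eqs.~(\ref{eq:ren}), (\ref{eq:end}), and (\ref{eq:main}) in
terms of the known space-like operator matrix elements. Analytic continuation alone is sufficient
for all light-quark initiated channels and for $Q\to q$. For $g\to g$, $g\to q$, and $Q\to g$ it must
be supplemented by Eqs.~(\ref{eq:Rgg}), (\ref{eq:Rgq}), and (\ref{eq:RQg}).

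Together with the four-loop kernels of Ref.~\cite{GMSY}, this determines the N$^3$LO evolution of
light-flavor non-singlet fragmentation functions across a threshold. Repeating the analysis of
Ref.~\cite{ARS} at that order requires two more steps. One is a numerical implementation of the
continued matrix elements, which we have not attempted. The other is the set of four-loop
time-like singlet splitting functions, of which to our knowledge only the space-like counterparts
are complete~\cite{singlet4}.

We have treated one heavy quark at a time. We have also not considered kernels with an observed
heavy quark, which describe heavy-flavored hadrons and their decay products and remain known to
two loops~\cite{MM,BGN}.

The derivation of Eq.~(\ref{eq:cross}) does not depend on the perturbative order. At four loops its
extra term involves only discontinuities of $1\to2$ amplitudes up to two loops and of $1\to3$
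amplitudes at one loop. This offers a route to the missing time-like splitting functions.

\end{document}
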